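\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{cor*}{Corollary}
\numberwithin{equation}{section}
\let\ul\underline
\newcommand{\Sig}{\widehat\Sigma}
\newcommand{\Tig}{\widetilde\Sigma}
\newcommand{\wpi}{\widehat\pi}
\newcommand{\RWT}{\mathrm{RWT}}
\newcommand{\PR}{\mathrm{PR}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\title{Conformal Leaf Measures and the Leaf Condition for Hyperbolic Equilibrium States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
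Let $f$ be a $C^{1+\beta}$ diffeomorphism of a closed manifold, $H_\chi(p)$ an ergodic homoclinic class, and $\varphi$ a Grassmann-H\"older potential. Ben Ovadia proved that $\varphi$ has a local equilibrium state on $H_\chi(p)$ exactly when a series over periodic points diverges and his symbolic leaf measures charge the positively recurrent points. He asked whether the first condition is redundant. We show that it is not, by an example on the sphere. We then define, without a coding, a $\varphi$-conformal family of $\sigma$-finite measures on unstable leaves for which the leaf condition alone is necessary and sufficient. This family also yields an unconditional Ledrappier-Young property: an invariant measure on the class is a local equilibrium state if and only if its unstable conditional measures are absolutely continuous with respect to the family.
\end{abstract}
\maketitle
\tableofcontents

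\section{Introduction}

An invariant measure can be selected by a variational principle, or by prescribing its conditional measures on unstable leaves. For the geometric potential the two methods agree: a hyperbolic measure satisfies Pesin's entropy formula exactly when its conditional measures are absolutely continuous with respect to leaf volume \cite{Led,LY}. Leaf volume also detects existence. By \cite{BO21}, a hyperbolic SRB measure exists exactly when some unstable leaf gives positive volume to the points which visit a Pesin set with positive upper frequency. This is the \emph{leaf condition}.

For other potentials one first needs a substitute for volume. Climenhaga, Pesin and Zelerowicz obtained one from a Carath\'eodory construction, for uniformly hyperbolic and certain partially hyperbolic systems \cite{CPZ1,CPZ2}. Climenhaga \cite{Cli} suggested extending this approach to non-uniform hyperbolicity. Carrasco and Rodriguez Hertz characterized the equilibrium states of center isometries by their conditional measures \cite{CRH}. Recent constructions of Margulis measures \cite{BD,BSYY} also assume uniform expansion along the leaves. In the non-uniform setting, strong positive recurrence gives a sufficient condition for existence \cite{BCS25,LuY}.

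The closest work to ours is \cite{BO22}. There, a harmonic function of a countable Markov shift is used to build leaf measures for an arbitrary class and potential. Theorem B of that paper says that a local equilibrium state exists if and only if these measures satisfy the leaf condition \emph{and} the potential is recurrent. Theorem E shows that the conditional measures are absolutely continuous with respect to a conformal system of measures, \emph{provided} that such a system exists. Whether recurrence can be dropped from Theorem B is left open in \cite[\S2.2]{BO22}.

We answer this question in the negative. We then show that both extra hypotheses disappear when the symbolic measures are replaced by a measure defined on the manifold itself. Our definition adapts that of \cite{CPZ1,CPZ2} by allowing covers only at times of return to a Pesin set. The proofs rely on the codings of \cite{Sar13,BO18,BO19} and on Sarig's thermodynamic formalism \cite{Sar99,Sar01}.

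\section{Basic Definitions and Main Results}

Let $M$ be a closed Riemannian manifold of dimension at least $2$, and let $f\in\mathrm{Diff}^{1+\beta}(M)$, $0<\beta\le1$. Fix $\chi>0$, and fix $0<\epsilon\le\chi/8$ small enough for the results quoted in \S\ref{s:prelim}.

\subsection{Basic Definitions}
The first two definitions are taken from \cite{BO22}.

\begin{definition}[Pesin sets]
A point $x$ is \emph{$\chi$-summable} if there is a unique splitting $T_xM=H^s(x)\oplus H^u(x)$ for which
\[
c(x)^2:=\sup_{\xi_s\in H^s,\ \xi_u\in H^u,\ |\xi_s+\xi_u|=1}\ 2\sum_{k\ge0}e^{2\chi k}\big(|d_xf^k\xi_s|^2+|d_xf^{-k}\xi_u|^2\big)<\infty .
\]
Let $Q(x)$ be the largest number $e^{-j\epsilon/3}$, $j\in\mathbb N$, not exceeding $3^{-6/\beta}\epsilon^{90/\beta}c(x)^{-48/\beta}$, and put
\[
\Lambda_l:=\{x\ \chi\text{-summable}:\ Q(f^kx)\ge e^{-\epsilon|k|}/l\ \text{ for all }k\in\mathbb Z\}.
\]
The set $\RWT$ consists of the points which visit some $\Lambda_l$ at infinitely many positive and infinitely many negative times. The set $\PR\subseteq\RWT$ consists of those whose forward orbit visits some $\Lambda_l$ with positive upper frequency.
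\end{definition}

This agrees with the definition by tempered kernels, since the largest kernel is $\inf_ke^{\epsilon|k|}Q(f^kx)$. The set $\RWT$ carries every \emph{$\chi$-hyperbolic} measure, that is, every invariant probability carried by $\chi$-summable points. The \emph{unstable leaf} of $x\in\RWT$ is $W^u(x)=\{y: d(f^{-k}x,f^{-k}y)=O(e^{-\chi k/2})\}$, and $W^s(x)$ is defined symmetrically.

Fix a potential $\varphi:\bigcup_l\Lambda_l\to\mathbb R$ which is \emph{Grassmann-H\"older}, meaning that it is a H\"older function of $(x,H^s(x),H^u(x))$. Examples are H\"older functions on $M$ and multiples of the geometric potential. Write $S_n\varphi:=\sum_{k=1}^n\varphi\circ f^k$.

\begin{definition}[Class, pressure, recurrence]
Fix a $\chi$-summable periodic point $p$. Its \emph{ergodic homoclinic class} $H=H_\chi(p)$ is the set of $x\in\RWT$ such that $W^u(x)$ meets the stable manifold of the orbit of $p$ transversally, and $W^s(x)$ meets its unstable manifold transversally. Put
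\[
P:=\sup\Big\{h_\nu(f)+\int\varphi\,d\nu:\ \nu\text{ is an invariant probability on }H\Big\}.
\]
A maximizing measure is a \emph{local equilibrium state}. Let $\Per_l$ be the set of periodic points in $H\cap\Lambda_l$. We call $\varphi$ \emph{recurrent} if, for some $l$,
\[
\sum_{n\ge1}\ \sum_{z\in\Per_l,\ f^nz=z}e^{S_n\varphi(z)-nP}=\infty .
\]
\end{definition}

The class $H$ may contain orbits which are forward asymptotic to another class. We therefore work with the following set, which carries every invariant probability on $H$ (see Lemma \ref{l:basin}).

\begin{definition}[Basin]
Let $X$ be the set of $x\in\RWT$ for which there are $l$ and $n_i\to+\infty$ with $f^{n_i}x\in\Lambda_l$ and $d(f^{n_i}x,\Per_l)\to0$. Let $X_l$ be the set of points of $X$ which visit $\Lambda_l$ at infinitely many positive times. These are invariant Borel sets.
\end{definition}

\begin{definition}[The leaf measures]
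An \emph{$(l,n)$-set} is a non-empty set $U\subseteq f^{-n}\Lambda_l$ with $\diam f^{n-k}U\le e^{-\chi k/2}$ for all $k\ge0$. Its \emph{weight} is $\wt_n(U):=\sup_Ue^{S_n\varphi-nP}$. For $E\subseteq M$, put
\[
m_l(E):=\lim_{N\to\infty}\inf\Big\{\sum_i\wt_{n_i}(U_i):\ E\cap X_l\subseteq\bigcup_iU_i,\ \ U_i\text{ is an }(l,n_i)\text{-set},\ \ n_i\ge N\Big\},
\]
where the covers are countable.
\end{definition}

An $(l,n)$-set has diameter at most $e^{-\chi n/2}$. Hence $m_l$ is a metric outer measure, and so a Borel measure. As with Hausdorff measure, its restrictions to the leaves form a family of leaf measures.

\begin{definition}[Tame measures]
A Borel measure $\tau$ on an unstable leaf is \emph{tame} if for all $l$ and $\gamma>0$ there is $C$ such that $\tau(U)\le Ce^{\gamma n}\wt_n(U)$ for all $n\ge0$ and all Borel $(l,n)$-sets $U$.
\end{definition}

\subsection{Main Results}

\begin{theorem*}[A]
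There is $l_1$ such that the following hold for every $l\ge l_1$.
\begin{enumerate}
\item For every Borel set $E$, $\ m_l(f^{-1}E)=\int_Ee^{\varphi-P}\,dm_l$.
\item On every unstable leaf, $m_l$ is $\sigma$-finite, and its measure class does not depend on $l$.
\item If $\varphi$ is recurrent, then $m_l(W^u(p))>0$. Otherwise $m_l$ vanishes on every unstable leaf.
\end{enumerate}
\end{theorem*}

Write $m:=m_{l_1}$.

\begin{theorem*}[B]
The following are equivalent.
\begin{enumerate}
\item There is a local equilibrium state on $H$.
\item $m(W^u(p)\cap\PR)>0$.
\item $m(W\cap\PR)>0$ for some unstable leaf $W$.
\item Some unstable leaf carries a tame measure $\tau$ with $\tau(X\cap\PR)>0$.
\end{enumerate}
\end{theorem*}

Recurrence is not assumed here. In (4) no invariance of $\tau$ is required either.

\begin{theorem*}[C]
An invariant probability $\nu$ on $H$ is a local equilibrium state if and only if its conditional measures on unstable leaves are absolutely continuous with respect to $m$. In that case, on every unstable leaf, $m$-almost every point lies in $\PR$ and is forward generic for $\nu$.
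\end{theorem*}

\begin{cor*}[D]
Let $(\tau_W)$ be Borel measures on the unstable leaves, carried by $X$. Assume that $\tau_W(f^{-1}E)=\int_Ee^{\varphi-P}d\tau_{fW}$ for all Borel $E\subseteq fW$, and that for each $l$ the Borel $(l,0)$-sets have uniformly bounded measure. Then $\tau_W\ll m$ for every $W$. If $\tau_W(\PR)>0$ for some $W$, then a local equilibrium state exists.
\end{cor*}

The last theorem concerns the measures of \cite{BO22}, whose construction is recalled in \S\ref{s:components}.

\begin{theorem*}[E]
There is a $C^\infty$ diffeomorphism of $S^2$ with a hyperbolic fixed point $p$ and the following property. For $\chi=1$ and every admissible $\epsilon$, there is a Lipschitz potential $\varphi$ such that:
\begin{enumerate}
\item $\varphi$ is not recurrent and has no local equilibrium state on $H_\chi(p)$;
\item for every choice of the coding, there is a harmonic function for which one of the leaf measures of \cite[\S5]{BO22} gives positive measure to $\PR$.
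\end{enumerate}
Thus recurrence cannot be omitted from \cite[Theorem B]{BO22}.
\end{theorem*}

\noindent\textbf{Remark:} We do not claim that $m$ is locally finite on leaves. In Theorem (E), $P$ is smaller than the topological pressure of $\varphi$ on $S^2$. We do not know whether there is an example in which the two are equal.

\section{Preliminary Constructions}\label{s:prelim}

\subsection{Symbolic Dynamics}
We use the following properties of the coding. They are proved in \cite[Theorems 1.3 and 4.13, Propositions 4.4 and 6.1]{BO18}, \cite{BO19} and \cite[Claim 7.6]{BO21}, and are used in this form in \cite{BO22}. The irreducible coding in (S6) goes back to \cite{BCS22}.

\begin{thm}
There are a two-sided Markov shift $(\Sig,\sigma)$ on a countable, locally finite graph and a H\"older map $\wpi:\Sig\to M$, with $\wpi\circ\sigma=f\circ\wpi$, which satisfy the following. Let $\Sig^\#$ be the set of chains in which some symbol recurs (appears infinitely often) in the past, and some symbol recurs in the future. Put $Z(a):=\wpi\{\ul R\in\Sig^\#:R_0=a\}$.
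\begin{enumerate}
\item[(S1)] $\wpi(\Sig^\#)=\RWT$, and every $Z(a)$ is non-empty.
\item[(S2)] If two chains agree at all $i\le0$, their projections satisfy $d(f^{-k}x,f^{-k}y)\le4e^{-\chi k/2}$ for $k\ge0$. The same holds with time reversed.
\item[(S3)] There are numbers $N(a)$ such that, if $a$ recurs in the past of $\ul R$ and $b$ in its future, then $\wpi(\ul R)$ has at most $N(a)N(b)$ codes in $\Sig^\#$.
\item[(S4)] Each $Z(a)$ lies in some $\Lambda_l$. Each set $\cR_l:=\{a:Z(a)\cap\Lambda_l\ne\varnothing\}$ is finite.
\item[(S5)] $\varphi\circ\wpi$ is bounded and H\"older on $\Sig^\#$.
\item[(S6)] The recurrent chains of each maximal irreducible component project into a single class. There is a component $\Tig$ such that $\wpi(\Tig^\#)\subseteq H$, and $\wpi(\Tig^\#)$ contains every point of $H$ which has a code with one symbol recurring in both directions. In particular it contains the periodic points of $H$ and carries every invariant probability on $H$.
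\end{enumerate}
\end{thm}

We also use two standard facts from Pesin theory. For each $l$ there is $\delta_l>0$ such that:
\begin{enumerate}
\item[(P1)] Periodic points of $\Lambda_l$ at distance less than $\delta_l$ are homoclinically related (see \cite{Kat}).
\item[(P2)] If $x\in\Lambda_l$ and $d(f^ix,f^iy)\le\delta_le^{-\chi|i|/4}$ for all $i\in\mathbb Z$, then $x=y$.
\end{enumerate}
For (P2), take $\delta_l\le l^{-2}$. Since $8\epsilon\le\chi$ and $c\le Q^{-1}$, each $f^iy$ lies in the Pesin chart of size $Q(f^ix)$ at $f^ix$. In these charts $f$ fixes the origin and is a small Lipschitz perturbation of a uniformly hyperbolic linear map. The only bounded orbit is therefore zero.

\subsection{Irreducible Components and Recurrence}\label{s:components}
A \emph{$p$-component} is a maximal irreducible component $\Sigma'$ with $\wpi(\Sigma'^\#)\subseteq H$. For a path $w=(w_0,\dots,w_n)$, put $|w|:=n$ and
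\[
\Phi(w):=\sup\{e^{S_n\varphi(\wpi\ul S)-nP}:\ \ul S\in\Sig^\#,\ S_i=w_i\text{ for }0\le i\le n\}.
\]
By (S5), all the numbers in this supremum are comparable, with a uniform constant. Hence concatenations satisfy $C^{-1}\Phi(w)\Phi(w')\le\Phi(ww')\le\Phi(w)\Phi(w')$.

A $p$-component is \emph{critical} if $\sum\Phi(w)=\infty$, the sum being over the loops at one of its symbols. If it is not critical, the sum over all paths between any two of its symbols is finite. For a symbol $a$ of $\Sigma'$, let $\cF_a$ be the set of forward paths $(F_i)_{i\ge0}$ in $\Sigma'$ which start at $a$ and in which some symbol recurs. Let $[w]\subseteq\cF_a$ denote the cylinder of $w$.

The next theorem is due to \cite{Sar99,Sar01,BS}. Items (3) and (4) are in \cite[\S4.3, \S6.1]{BO22}.

\begin{thm}\label{t:rpf}
Let $\Sigma'$ be a $p$-component. Its Gurevich pressure for $\varphi\circ\wpi$ is at most $P$, and:
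\begin{enumerate}
\item If $\Sigma'$ is critical, there are finite measures $\lambda_a$ on $\cF_a$ with $\lambda_a[w]\asymp\Phi(w)$, where the constants depend only on the endpoints of $w$. There is also a conservative ergodic invariant measure $\widehat\nu$ on $\Sigma'$, positive and finite on cylinders. Given the past $(R_i)_{i\le0}$, the conditional law of the future under $\widehat\nu$ is equivalent to $\lambda_{R_0}$.
\item If $\Sigma'$ is critical and $\widehat\nu$ is finite, we call $\Sigma'$ \emph{positive}. In that case the normalized projection of $\widehat\nu$ is a local equilibrium state.
\item If a local equilibrium state exists, then it is unique and $\Tig$ is positive.
\item The Gurevich pressure of $\Tig$ equals $P$, and $\Tig$ is critical if and only if $\varphi$ is recurrent.
\end{enumerate}
\end{thm}

In a critical component, $\lambda_a$-almost every path visits every symbol infinitely often. By the ergodic theorem, the frequency of these visits is positive if $\widehat\nu$ is finite and zero otherwise.

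We now recall the measures of \cite[\S\S4--5]{BO22}. Let $\Tig_L$ be the space of pasts $(R_i)_{i\le0}$ in $\Tig$. Let $\phi$ be the H\"older function on $\Tig_L$ which differs from $\varphi\circ\wpi$ by a bounded coboundary. If $w$ is a path of length $n$ from $R_0$, write $\ul Rw$ for the extended past, and $\phi_n(\ul Rw)$ for the sum of $\phi$ over the $n$ new steps. Then $e^{\phi_n(\ul Rw)-nP}\asymp\Phi(w)$ uniformly. Put $L_\phi h(\ul R):=\sum_{|w|=1}e^{\phi(\ul Rw)}h(\ul Rw)$. A positive continuous function $\psi$ is \emph{harmonic} if $L_\phi\psi=e^P\psi$. It defines a measure on all forward paths from $R_0$ by
\begin{equation}\label{e:BO}
\widehat\mu^\psi_{\ul R}[w]=e^{\phi_n(\ul Rw)-nP}\psi(\ul Rw).
\end{equation}
The leaf measure $\mu^\psi_{\ul R}$ is its image under $F\mapsto\wpi(\ul RF)$. In the critical case one can take $\lambda_a=\widehat\mu^\psi_{\ul R}$ for any fixed past with $R_0=a$.

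\begin{lemma}\label{l:basin}
Let $\ul R\in\Sig^\#$. Then $\wpi(\ul R)\in X$ if and only if the forward tail of $\ul R$ lies in a $p$-component.
\end{lemma}
\begin{proof}
Put $x=\wpi(\ul R)$. Some symbol recurs, so the tail lies in a component $\Sigma'$. For large $n$, the segment of $\ul R$ of radius $\lfloor n/2\rfloor$ about $n$ extends to a periodic chain of $\Sigma'$. This gives periodic points $z_n\in Z(R_n)$ with $d(z_n,f^nx)\to0$.

If $\Sigma'$ is a $p$-component, take the times $n$ at which a recurring symbol appears. By (S4), they show that $x\in X$. Conversely, let $l$ and $n_i$ be as in the definition of $X$. Then $R_{n_i}\in\cR_l$, so the points $z_{n_i}$ lie in one Pesin set, and they approach $\Per_l$. By (P1) they are eventually in $H$. So $\Sigma'$ is a $p$-component.
\end{proof}

\section{A Conformal Family of Leaf Measures}

From now on, a \emph{past} means a sequence $(R_i)_{i\le0}$ in which some symbol recurs. If $R_0$ belongs to a $p$-component, define $\pi_{\ul R}(F):=\wpi(\ul RF)$ on $\cF_{R_0}$, and call $V_{\ul R}:=\pi_{\ul R}(\cF_{R_0})$ a \emph{cell}. It lies in $X$ and in a single unstable leaf. The map $\pi_{\ul R}$ is continuous and finite-to-one, so it sends Borel sets to Borel sets. If the component is critical, put $\mu_{\ul R}:=(\pi_{\ul R})_*\lambda_{R_0}$.

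\subsection{Counting Pasts}

\begin{lemma}\label{l:count}
For symbols $a,b$ and $C>0$ there is $K$ with the following property. Suppose that $\diam f^{-k}B\le Ce^{-\chi k/2}$ for all $k\ge0$. Then at most $K$ pasts which end in $a$, and in which $b$ recurs, extend to a chain that projects into $B$.
\end{lemma}
\begin{proof}
Let $Z(a)\subseteq\Lambda_l$. Choose $k_0$ with $(C+8)e^{-\chi k_0/4}\le\delta_l$. Then choose $j\ge k_0$ with $4e^{-\chi(j-k_0)/2}\le\delta_le^{-\chi k_0/4}$. Pick one such chain for each of the pasts. By local finiteness, it suffices to count the chains with a given segment $S_{-j},\dots,S_j$.

In all of them, replace the coordinates after $j$ by one fixed path from $S_j$ in which some symbol $c$ recurs. Such a path exists by (S1). Let $z,z'\in\Lambda_l$ be the projections of two of the new chains. By (S2),
\[
d(f^iz,f^iz')\le4e^{-\chi(i+j)/2}\quad(i\ge-j),\qquad d(f^{-k}z,f^{-k}z')\le(C+8)e^{-\chi k/2}\quad(k\ge0).
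\]
Use the first bound for $i\ge-k_0$ and the second for $k\ge k_0$. Then (P2) gives $z=z'$. By (S3), there are at most $N(b)N(c)$ such chains.
\end{proof}

Every leaf is a countable union of sets $B$ as in the lemma, so only countably many pasts correspond to it. Together with Lemma \ref{l:basin}, this gives:
\begin{equation}\label{e:cells}
\text{for every unstable leaf }W,\text{ the set }W\cap X\text{ is a countable union of sets }f^{-n}V_{\ul R},\ n\ge0.
\end{equation}

\subsection{Comparison with the Symbolic Measures}
Fix $j_0$ with $4e^{-\chi j_0/2}\le1$. Let $w$ be a path of length $n$ from $R_0$, and sort the elements of $[w]$ by their next $j_0$ symbols. By (S2) and local finiteness,
\begin{equation}\label{e:cover}
\pi_{\ul R}[w]\cap f^{-n}\Lambda_l\text{ is a union of at most }C(w_n)\text{ Borel }(l,n)\text{-sets of weight at most }\Phi(w).
\end{equation}

\begin{prop}\label{p:compare}
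Let $\ul R$ be a past with $a=R_0$ in a $p$-component $\Sigma'$. Let $c$ be a symbol of $\Sigma'$, and let $l\ge1$.
\begin{enumerate}
\item If $\Sigma'$ is not critical, then $m_l(V_{\ul R})=0$. In any case, the paths which visit $c$ only finitely often project to an $m_l$-null set.
\item If $\Sigma'$ is critical, then there is $C$ such that $\mu_{\ul R}$ gives outer measure at most $C\wt_n(U)$ to every $(l,n)$-set $U$. In particular $\mu_{\ul R}$ is tame.
\item If $\Sigma'$ is critical and $Z(c)\subseteq\Lambda_l$, then $C^{-1}\mu_{\ul R}\le m_l|_{V_{\ul R}}\le C\mu_{\ul R}$ for some $C$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) If $\pi_{\ul R}(F)\in X_l$, then $F$ begins with arbitrarily long paths $w$ for which $f^{|w|}\pi_{\ul R}(F)\in\Lambda_l$. These paths end in $\cR_l$. By \eqref{e:cover}, it is enough to show that $\sum\Phi(w)<\infty$ over the paths that can occur.

If $\Sigma'$ is not critical, this is immediate. Suppose it is critical and fix $n_0$. Consider the paths $w$ of length at least $n_0$ which end in $\cR_l$ and avoid $c$ from time $n_0$ on. Continue $w$ by a fixed shortest path from its endpoint to $c$, and call the result $w'$. Then $\Phi(w)\le C\lambda_a[w']$, and each $w'$ comes from at most $\#\cR_l$ paths $w$. Since $w'$ stops at its first visit to $c$ after time $n_0$, distinct paths $w'$ have disjoint cylinders. So the sum is finite. Now take the union over $n_0$.

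(2) If $\pi_{\ul R}(F)\in U$ and $w=(F_0,\dots,F_n)$, then $w_n\in\cR_l$, and the past $\ul Rw$ extends to a chain which projects into $f^nU$. By Lemma \ref{l:count}, the number of such $w$ is bounded independently of $U$ and $n$. Each of them satisfies $\lambda_a[w]\le C\Phi(w)\le C'\wt_n(U)$.

(3) Almost every path visits $c$ infinitely often, so $\mu_{\ul R}$ is carried by $X_l$. The left inequality now follows from (2) and the definition of $m_l$.

For the right inequality, let $O\subseteq\cF_a$ be open and let $N\ge1$. If $F\in O$ visits $c$ infinitely often, let $w$ be its shortest initial path with $|w|\ge N$ which ends in $c$ and satisfies $[w]\subseteq O$. These cylinders are disjoint, so $\sum\Phi(w)\le C\lambda_a(O)$. By \eqref{e:cover} and (1), $m_l(\pi_{\ul R}O)\le C'\lambda_a(O)$. For a Borel set $E$, take the infimum over open sets $O\supseteq\pi_{\ul R}^{-1}E$.
\end{proof}

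\noindent\textbf{Remark:} For recurrent $\varphi$, item (3) shows that $m_l$ is comparable to $\mu^\psi_{\ul R}$ on the cells of $\Tig$. It therefore inherits the absolute continuity of holonomies proved in \cite[\S5]{BO22}.

The next proposition shows that one level $l$ serves all the critical components.

\begin{prop}\label{p:all}
There is $l_1$ such that the following hold whenever $\Sigma'$ is a critical $p$-component.
\begin{enumerate}
\item $\Tig$ is critical.
\item $\Sigma'$ has a symbol $c$ with $Z(c)\subseteq\Lambda_{l_1}$.
\item If there is a local equilibrium state $\nu$, then for every past $\ul R$ ending in $\Sigma'$, $\mu_{\ul R}$-almost every point lies in $\PR$ and is forward generic for $\nu$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a symbol $o$ of $\Tig$. Choose $l_0$ with $Z(o)\subseteq\Lambda_{l_0}$, and then $l_1$ with $Z(c)\subseteq\Lambda_{l_1}$ for all $c\in\cR_{l_0}$.

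Let $a$ be any symbol of $\Sigma'$, and let $\ul S$ be a periodic past in $\Sigma'$ ending in $a$. Then $\mu_{\ul S}$-almost every point lies in $H$ and has a code in which $a$ recurs in both directions. By (S6) and Lemma \ref{l:count}, $\mu_{\ul S}$ is carried by countably many cells $V_{\ul R^i}$ with $\ul R^i\in\Tig_L$. For large $l$, Proposition \ref{p:compare}(3) gives $\mu_{\ul S}\ll m_l$. So some of these cells have positive $m_l$-measure, and $\Tig$ is critical by Proposition \ref{p:compare}(1). Applying Proposition \ref{p:compare}(3) to $\Tig$, we get
\begin{equation}\label{e:dom}
\mu_{\ul S}\ll\sum_i\mu_{\ul R^i}.
\end{equation}
Hence $\mu_{\ul S}$-almost every point visits $Z(o)\subseteq\Lambda_{l_0}$. So $\Sigma'$ has a symbol in $\cR_{l_0}$, which proves (2).

In (3), both properties of $\pi_{\ul R}(F)$ depend only on $F$. For genericity this follows from (S2). By (S4), membership in $\PR$ means that $F$ visits some symbol with positive upper frequency. For $\Tig$, the assertion follows from Theorem \ref{t:rpf} and the ergodic theorem. By \eqref{e:dom} it holds for $\ul S$, and so for every past ending in $a$.
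\end{proof}

\section{Proofs of Main Results}

\subsection{Conformality and Recurrence}
\begin{proof}[Proof of Theorem (A)]
The map $U\mapsto f^{-1}U$ is a bijection from $(l,n)$-sets to $(l,n+1)$-sets, and $S_{n+1}\varphi\circ f^{-1}=\varphi+S_n\varphi$. In a cover of $E$, we may intersect each member with $E$ without increasing its weight. So if $t\le\varphi\le t+\delta$ on $E\subseteq X$, then
\[
e^{t-P}m_l(E)\le m_l(f^{-1}E)\le e^{t+\delta-P}m_l(E).
\]
Partitioning a Borel set into such pieces and letting $\delta\to0$ proves (1).

Let $l\ge l_1$. By Propositions \ref{p:compare} and \ref{p:all}(2), $m_l$ vanishes on the cells of non-critical components, and it is comparable to the finite measure $\mu_{\ul R}$ on every other cell. Together with (1) and \eqref{e:cells}, this proves (2).

The point $p$ has a code in $\Tig^\#$, so $W^u(p)$ contains a cell of $\Tig$. If $\varphi$ is recurrent, this cell has positive measure. Otherwise no $p$-component is critical, by Theorem \ref{t:rpf}(4) and Proposition \ref{p:all}(1), and every cell is null.
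\end{proof}

\subsection{Local Equilibrium States and the Leaf Condition}
Call a loop $w$ at a symbol $b$ \emph{$\theta$-frequent} if it returns to $b$ at least $\theta|w|$ times.

\begin{lemma}\label{l:gap}
Let $b$ be a symbol of a $p$-component which is not positive, and let $\theta>0$. Then there is $\gamma>0$ such that $\sum\Phi(w)e^{\gamma|w|}<\infty$, where the sum is over the $\theta$-frequent loops at $b$.
\end{lemma}
\begin{proof}
Let $Y_k(s):=\sum\Phi(w)e^{-s|w|}$, summed over the loops at $b$ with exactly $k$ returns. This is submultiplicative in $k$. We claim that $\sup_kY_k(0)<\infty$ and that $Y_k(1/k)\to0$.

If the component is not critical, then $\sum_kY_k(0)<\infty$, and the claim follows. If it is critical, then $Y_k(s)\le C\int e^{-sr_k}d\lambda_b$, where $r_k$ is the time of the $k$-th return. Since $\widehat\nu$ is infinite, $r_k/k\to\infty$ almost surely, and the claim follows by dominated convergence.

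Choose $k$ with $Y_k(1/k)\le e^{-3/\theta}$ and put $\gamma=1/k$. By submultiplicativity, $Y_j(\gamma)\le Ce^{-3\gamma j/\theta}$ for all $j$. A $\theta$-frequent loop with $j$ returns has $|w|\le j/\theta$. So the sum in the statement is at most $\sum_je^{2\gamma j/\theta}Y_j(\gamma)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem (B)]
(1)$\Rightarrow$(2). The component $\Tig$ is positive, and $W^u(p)$ contains one of its cells. Apply Propositions \ref{p:compare}(3) and \ref{p:all}(3).

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(4). By \eqref{e:cells} and conformality, $m(V_{\ul R}\cap\PR)>0$ for some cell. By Proposition \ref{p:compare}, its component is critical, and $\tau=\mu_{\ul R}$ has the required properties.

(4)$\Rightarrow$(1). Suppose that there is no local equilibrium state. Then no $p$-component is positive. Let $\tau$ be a tame measure on a leaf $W$.

A code of a point of $X\cap\PR$ visits some symbol $b$ of a $p$-component with positive upper frequency. Hence $W\cap X\cap\PR$ is covered by countably many sets $f^{-n_0}\pi_{\ul R}(G)$. Here $R_0=b$, and $G$ is the set of paths in $\cF_b$ which begin with infinitely many $\theta$-frequent loops, for some rational $\theta>0$.

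Fix one such set. Take $\gamma$ from Lemma \ref{l:gap}, and $l$ with $Z(b)\subseteq\Lambda_l$. By \eqref{e:cover}, for each loop $w$ at $b$, the set $f^{-n_0}\pi_{\ul R}[w]$ is a union of boundedly many Borel $(l,n_0+|w|)$-sets of weight at most $C\Phi(w)$. Tameness gives
\[
\tau(f^{-n_0}\pi_{\ul R}[w])\le C'\Phi(w)e^{\gamma|w|}.
\]
By Lemma \ref{l:gap} and the Borel-Cantelli lemma, $\tau(f^{-n_0}\pi_{\ul R}G)=0$. Therefore $\tau(X\cap\PR)=0$.
\end{proof}

\subsection{The Ledrappier-Young Property}
Conditional measures are taken with respect to any measurable partition $\xi$ subordinate to the unstable leaves. This means that, for almost every $x$, the atom $\xi(x)$ lies in $W^u(x)$ and contains a neighborhood of $x$ in that leaf.

\begin{proof}[Proof of Theorem (C)]
Let $\nu$ be the local equilibrium state. The last assertion of the theorem follows from \eqref{e:cells}, conformality, and Propositions \ref{p:compare} and \ref{p:all}(3).

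Write $\nu=\wpi_*\widehat\nu$ with $\widehat\nu$ on $\Tig$, and let $\zeta$ be the partition of $\Tig$ by pasts. After a null set is discarded, each leaf contains countably many atoms of $\xi$. Each leaf also corresponds to countably many pasts. So $\zeta\vee\wpi^{-1}\xi$ cuts every atom of $\zeta$, and every atom of $\wpi^{-1}\xi$, into countably many pieces.

It follows that almost every conditional measure of $\widehat\nu$ for $\wpi^{-1}\xi$ is a countable sum of multiples of restrictions of conditional measures for $\zeta$. By Theorem \ref{t:rpf}(1), the latter project to measures equivalent to the $\mu_{\ul R}$. These are absolutely continuous with respect to $m$ by Proposition \ref{p:compare}(3). Hence so are the conditional measures of $\nu$.

Conversely, suppose that $\nu$ is an invariant probability on $H$ with absolutely continuous conditional measures. Since $\nu(\PR)=1$, some leaf $W$ has $m(W\cap\PR)>0$. By Theorem (B), there is a local equilibrium state $\nu'$. On every leaf, $m$-almost every point is generic for $\nu'$. So $\nu$-almost every point is generic for $\nu'$, and $\nu=\nu'$.
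\end{proof}

\begin{proof}[Proof of Corollary (D)]
Let $U\subseteq W\cap X$ be an $(l,n)$-set. It is contained in the Borel $(l,n)$-set
\[
U':=\overline U\cap X\cap f^{-n}\Lambda_l\cap\{e^{S_n\varphi-nP}\le\wt_n(U)\},
\]
which lies in $W$. Since $f^nU'$ is an $(l,0)$-set,
\[
\tau_W(U')\le\wt_n(U)\,\tau_{f^nW}(f^nU')\le C_l\wt_n(U).
\]
Thus $\tau_W\le C_lm_l$ on $X_l$ for every $l$. Theorem (A)(2) now gives $\tau_W\ll m$, and Theorem (B) gives the last assertion.
\end{proof}

\subsection{The Symbolic Leaf Condition Does Not Imply Recurrence}
We now prove Theorem (E). The example is a horseshoe with a fixed point which is neutral in the stable direction. The potential is built from one of Hofbauer's type \cite{Hof}, and the harmonic function is a limit of normalized Green functions, as in Martin boundary theory \cite{Shw}.

An orbit in a fixed Pesin set can make a long excursion to the neutral point only after it has accumulated enough extra contraction. We condition on an excursion whose length tends to infinity. In the limit the chain escapes to infinity in $\Tig$, while its projection is a typical hyperbolic orbit.

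Below, $C$ and $c$ are positive constants which may change from line to line. They do not depend on $n$ or on the words involved.

\medskip\noindent\textbf{Step 1: The diffeomorphism.}
Let $J=[-2,2]$, $\Delta_0=[-\frac75,-\frac35]\times J$ and $\Delta_1=[\frac35,\frac75]\times J$. Define
\[
f(x,y)=\Big(5(x+1),\ \frac y{\sqrt{1+y^2}}\Big)\ \text{ on }\Delta_0,\qquad f(x,y)=\Big(-5(x-1),\ \frac32-\frac y{10}\Big)\ \text{ on }\Delta_1 .
\]
Extend $f$ to a $C^\infty$ diffeomorphism of $S^2$ as in Smale's horseshoe. The non-wandering set then consists of a sink, a source, and the maximal invariant set $\Omega\subseteq\Delta_0\cup\Delta_1$. Choose a metric which is a multiple of the Euclidean one near $J^2$, with $d(\Delta_0,\Delta_1)>8$.

Itineraries identify $\Omega$ with $\{0,1\}^{\mathbb Z}$. Let $p\in\Delta_1$ and $q\in\Delta_0$ be the fixed points, and let $\chi=1$. Put $\alpha:=-\log\|df|_{\mathrm{vertical}}\|-1$. Thus $\alpha=\alpha_1:=\log10-1>0$ on $\Delta_1$, and $\alpha(q)=-1$. For $z\in\Omega$, define
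\[
A_k(z):=\sum_{i=0}^{k-1}\alpha(f^iz),\qquad s(z)^2:=\sum_{k\ge0}e^{-2A_k(z)} .
\]
The horizontal and vertical directions are invariant and orthogonal, and the horizontal expansion is $5>e$. So $z$ is $\chi$-summable exactly when $s(z)<\infty$, and then $Q(z)\asymp s(z)^{-48/\beta}$. With $\kappa:=\epsilon\beta/48$, this gives
\begin{equation}\label{e:pesin}
z\in\Lambda_l\iff s(f^kz)\le Ce^{\kappa|k|}\text{ for all }k\in\mathbb Z,
\end{equation}
in the sense that a bound on either of $l$ and $C$ gives a bound on the other.

A \emph{block} is a string $10^j$ with $j\ge0$. A \emph{word} is a finite concatenation of blocks. Along $10^j$, the sum of $\alpha$ is
\begin{equation}\label{e:block}
\alpha_1+\tfrac32\log(1+jy^2)-j,
\end{equation}
where $y\in[1.3,1.7]$ is the height just after the symbol $1$. This expression is bounded above uniformly in $j$, and is $3$-Lipschitz in $y$. Each symbol $1$ divides differences of heights by $10$, and a symbol $0$ does not increase them. Hence
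\begin{equation}\label{e:dist}
|A_k(z)-A_k(z')|\le2\quad\text{if the itineraries of }z,z'\text{ start with }1\text{ and agree at times }0,\dots,k-1.
\end{equation}
For a word $u$, let $A(u)$ be the value of $A_{|u|}$ at a point with itinerary $1^\infty.u\cdots$. Then $|A(uu')-A(u)-A(u')|\le2$. Put $t_n:=-A(10^n)=n-O(\log n)$.

If $z\in\Omega\cap\RWT$, the horizontal segment through $z$ across $J^2$ lies in $W^u(z)$. By the same distortion bound, the vertical segment lies in $W^s(z)$. Hence $\Omega\cap\RWT\subseteq H$. Conversely, every invariant probability on $H$ is carried by $\Omega$.

\medskip\noindent\textbf{Step 2: The potential.}
For $r>2$, let $\rho_j:=(j+1)^{-r}/\zeta(r)$, where $\zeta$ is now the Riemann zeta function. Let $\mathbb P$ be the law of an infinite sequence of independent blocks, in which $10^j$ has probability $\rho_j$. Let $\rho(u)$ be the product of these probabilities over the blocks of $u$. Let $\nu_r$ be the associated stationary ergodic measure on $\Omega$. Conditioned on $\Delta_1$, its future has law $\mathbb P$.

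The measure $\nu_r$ depends continuously on $r$, and $\nu_r(\Delta_1)=\zeta(r)/\zeta(r-1)$. So it tends to $\delta_p$ as $r\to\infty$, and to $\delta_q$ as $r\downarrow2$. We may therefore fix $r$ with
\[
\int\alpha\,d\nu_r=\kappa/2 .
\]
Then $\nu_r$ is $\chi$-hyperbolic, and so $\nu_r(\PR)=1$.

Let $j(z)$ be the number of consecutive zeros immediately before time $0$ in the itinerary of $z$. Define $\widetilde\varphi:=\log\rho_0$ on $\Omega\cap\Delta_1$. On $\Omega\cap\Delta_0$, define $\widetilde\varphi:=\log(\rho_{j(z)+1}/\rho_{j(z)})$, with value $0$ when $j(z)=\infty$. The sum of $\widetilde\varphi$ along a word $u$ is $\log\rho(u)$.

If $j(z)=j<\infty$, the height of $z$ satisfies $y^{-2}\in[j+0.3,\,j+0.6]$. If $j(z)=\infty$, then $y=0$. So when $j(z)=j<j'=j(z')$, the distance between $z$ and $z'$ is at least $c(\frac1{j+1}-\frac1{j'+1})$. On $\Delta_0$, the values of $\widetilde\varphi$ at such points differ by at most $r(\frac1{j+1}-\frac1{j'+1})$. Thus $\widetilde\varphi$ is Lipschitz. Let $\varphi$ be a Lipschitz extension to $S^2$ of
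\[
\varphi:=\widetilde\varphi-\alpha .
\]
The sum of $\varphi$ along a word $u$ is $\log\rho(u)-A(u)+O(1)$.

We will need the renewal estimate
\begin{equation}\label{e:renewal}
\sup_{t\in\mathbb R}\ \sum_{u:\,A(u)\in[t,t+1]}\rho(u)<\infty .
\end{equation}
Let $b_1,b_2,\dots$ be the random blocks. The sum is the expected number of $i$ with $A(b_1\cdots b_i)\in[t,t+1]$. Since $A(b_1\cdots b_i)\to\infty$ almost surely, there is $i_0$ such that, with probability at least $\frac12$, $A(b_1\cdots b_i)>3$ for all $i\ge i_0$. So after each visit to $[t,t+1]$, with conditional probability at least $\frac12$, there is no visit $i_0$ or more blocks later. The expectation is therefore at most $2i_0$.

\medskip\noindent\textbf{Step 3: Typical words.}
By the ergodic theorem, \eqref{e:dist} and inner regularity, there is a compact set $\cK\subseteq\{0,1\}^{\mathbb N}$ with $\mathbb P(\cK)>0$ and the following properties. Each $\omega\in\cK$ is the future itinerary of some point of $\PR\cap\Delta_1\cap\Omega$. Moreover, every $z\in\Omega$ with future $\omega$ satisfies
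\begin{equation}\label{e:typ}
\kappa k/4-C\le A_k(z)\le\kappa k+C\qquad(k\ge0).
\end{equation}
For large $n$ and $\omega\in\cK$, take the shortest initial sequence $w$ of complete blocks of $\omega$ with $A(w)\ge t_n+5$. Let $\cW_n$ be the set of words so obtained. Since \eqref{e:block} is bounded above,
\begin{equation}\label{e:Wn}
\sum_{w\in\cW_n}\rho(w)\ge\mathbb P(\cK),\qquad t_n+5\le A(w)\le t_n+C,\qquad cn\le|w|\le Cn .
\end{equation}
By \eqref{e:dist}, along every occurrence of $w10^n$ with $w\in\cW_n$, the sum of $\alpha$ lies in $[1,C]$.

\medskip\noindent\textbf{Step 4: $P=0$, and there is no local equilibrium state.}
Let $\nu$ be an ergodic probability on $H$. Since $s<\infty$ almost everywhere, $A_k\to+\infty$ almost everywhere. By Atkinson's theorem \cite{Atk}, $\int\alpha\,d\nu>0$. In particular $\nu(\Delta_1)>0$. Let $(\nu^j)_{j\ge0}$ be the distribution of the first block under $\nu(\cdot\,|\Delta_1)$. Abramov's formula and Jensen's inequality give
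\[
h_\nu(f)+\int\widetilde\varphi\,d\nu\le\nu(\Delta_1)\sum_j\nu^j\log\frac{\rho_j}{\nu^j}\le0 .
\]
Hence $h_\nu(f)+\int\varphi\,d\nu<0$. By the ergodic decomposition, this holds for every invariant probability on $H$.

By \eqref{e:Wn}, the words of $\cW_n$ of some common length have total $\rho$-weight at least $c/n$. Append $10^n$ to each of them. This gives words $u$ of a common length $\ell\ge n$, with $\sum\rho(u)\ge c\rho_n/n$. Concatenate these words independently, with probabilities proportional to $\rho(u)$, and average the resulting measure over $\ell$ iterates of $f$. We obtain an ergodic measure $\nu$ with $\int\alpha\,d\nu>0$, which is therefore carried by $H$. It satisfies
\[
h_\nu(f)+\int\varphi\,d\nu\ge\frac1\ell\Big(\log\sum\rho(u)-C\Big)\ge-\frac{C\log n}n .
\]
So $P=0$, and the supremum is not attained.

\medskip\noindent\textbf{Step 5: Periodic points in a fixed Pesin set.}
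Let $v_n:=10^n1^{n^2}$. We claim that there is $l$ such that, for all large $n$ and all $w\in\cW_n$, the periodic point $z$ with itinerary $(wv_n)^\infty$ lies in $\Lambda_l$.

Put $k_*=|w|+n+1$ and $\ell=|wv_n|$, and write $A_k=A_k(z)$. Then $A_{k_*}\ge1$. There are three ranges:
\begin{itemize}
\item For $0\le k\le|w|$, the bounds \eqref{e:typ} hold.
\item For $0\le i\le n$, \eqref{e:block} gives $A_{k_*-i}-A_{k_*}\ge i-\frac32\log(1+iy^2)\ge i/2-C$.
\item For $k_*\le k\le\ell$, we have $A_k\ge1+\alpha_1(k-k_*)$.
\end{itemize}
Therefore $\sum_{k<\ell}e^{-2A_k}\le C$ and $A_\ell\ge1$. It follows that $s(z)\le C$.

For $|w|\le k\le k_*$ we have $A_k\le A_{|w|}+C$. Hence $s(f^kz)\le e^{A_k}s(z)\le Ce^{\kappa k}$ for $0\le k\le k_*$. For $k_*\le k\le\ell$ we have $s(f^kz)\le C$, because $s^2=1+e^{-2\alpha_1}s^2\circ f$ on $\Delta_1$ and $f^\ell z=z$. This gives \eqref{e:pesin} for $k\ge0$ and for $-n^2\le k\le0$. For $k<-n^2$, use $\max_is(f^iz)\le Ce^{Cn}\le Ce^{\kappa n^2}$, which holds for large $n$. The claim follows. We fix this $l$.

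\medskip\noindent\textbf{Step 6: Green functions.}
Periodic chains are dense in $\Tig$ and project into $\Omega$, so $\wpi(\Tig)\subseteq\Omega$. By (S2), chains with the same zeroth symbol project within distance $8$ of each other. So each symbol of $\Tig$ has a \emph{label} in $\{0,1\}$, and the itinerary of $\wpi(\ul R)$ is the sequence of labels of $\ul R$. The label of a finite path is the string of labels of its symbols, with the last symbol omitted.

Fix a symbol $o$ of $\Tig$. We claim that at most $N(o)^2$ paths have given endpoints and a given label. Extend all of them by the same past and the same future, in both of which $o$ recurs. The resulting chains have the same itinerary, so they code the same point, and (S3) applies.

Let $T_n$ be the set of initial symbols of the paths in $\Tig$ which have label $v_n$ and end in $\cR_l$. Suppose that a path from a symbol $a$ has label $uv_n$, where $u$ is a possibly empty word. Then it extends to a code of a point $z\in Z(a)$. By (S4), $e^{-A_{|u|+n+1}(z)}\le s(z)\le C_a$, and so
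\begin{equation}\label{e:need}
A(u)\ge t_n-C'_a .
\end{equation}
Taking $u$ empty shows that each symbol belongs to only finitely many $T_n$. On $\Tig_L$, define
\[
\psi_n:=e^{t_n}\sum_{k\ge0}L_\phi^k\,\mathbf 1_{\{R_0\in T_n\}} .
\]
Thus $e^{-t_n}\psi_n(\ul R)$ is the total weight $e^{\phi_k}$ of the paths from $R_0$ to $T_n$.

Suppose that $R_0=a$ has label $1$. Then a path from $a$ to $T_n$ is labelled by a word $u$, and its weight is comparable to $\rho(u)e^{-A(u)}$. Each such path can be continued to $\cR_l$ with label $v_n$. So at most $N(o)^2\#\cR_l$ of them have the same label. By \eqref{e:need} and \eqref{e:renewal},
\begin{equation}\label{e:upper}
\psi_n(\ul R)\le Ce^{t_n}\sum_{A(u)\ge t_n-C_a'}\rho(u)e^{-A(u)}\le C''_a .
\end{equation}

On the other hand, let $w\in\cW_n$. By (S6), the periodic point of Step 5 has a code $\ul S\in\Tig^\#$, and $S_0,S_{|wv_n|}\in\cR_l$. So $w$ labels a path from $\cR_l$ to $T_n$. By \eqref{e:Wn} and the finiteness of $\cR_l$, there are a symbol $a$ with label $1$ and an infinite set of $n$ for which
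\begin{equation}\label{e:lower}
\text{the paths from }a\text{ to }T_n\text{ with label in }\cW_n\text{ have total weight at least }ce^{-t_n}.
\end{equation}
In particular $T_n\ne\varnothing$ for these $n$. Then \eqref{e:upper} shows that $\Tig$ is not critical, so $\varphi$ is not recurrent. Together with Step 4, this proves (1).

\medskip\noindent\textbf{Step 7: The harmonic function.}
We have $\psi_n=L_\phi\psi_n+e^{t_n}\mathbf 1_{\{R_0\in T_n\}}\ge L_\phi\psi_n$. Since $\phi$ is H\"older, the functions $\log\psi_n$ are uniformly H\"older on each compact set $\{R_0=b\}$. Along our set of $n$, they are uniformly bounded on $\{R_0=a\}$, by \eqref{e:upper} and \eqref{e:lower}. Irreducibility and $\psi_n\ge L_\phi\psi_n$ extend this bound to each set $\{R_0=b\}$.

So a subsequence converges locally uniformly to a positive function $\psi$ with H\"older logarithm. The graph is locally finite and each symbol lies in only finitely many $T_n$. Hence $L_\phi\psi=\psi$. Since $P=0$, the function $\psi$ is harmonic.

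Because $p$ has a code in $\Tig$, there is a past $\ul R\in\Tig_L$ which ends in $a$ and has all but finitely many labels equal to $1$. Let $\Gamma_j$ be the finite set of paths of length $j$ from $a$ whose label is a prefix of an element of $\cK$. For large $n$, the paths in \eqref{e:lower} are longer than $j$ and begin with a member of $\Gamma_j$. So by \eqref{e:BO},
\[
\sum_{\gamma\in\Gamma_j}\widehat\mu^\psi_{\ul R}[\gamma]=\lim_n\sum_{\gamma\in\Gamma_j}e^{\phi_j(\ul R\gamma)}\psi_n(\ul R\gamma)\ge c ,
\]
with $c$ independent of $j$. Let $j\to\infty$. Since $\cK$ is closed, $\mu^\psi_{\ul R}$ gives mass at least $c$ to the points $z\in\Omega$ whose future lies in $\cK$ and whose past is eventually constant equal to $1$.

It remains to check that every such $z$ lies in $\PR$. Choose $z'\in\PR\cap\Omega$ with the same future. By \eqref{e:dist}, $s(f^kz)\le e^4s(f^kz')$ for $k\ge0$. Also $s(f^{-k}z)$ is bounded for $k\ge0$, because the past is eventually constant equal to $1$. Let $\Lambda_N$ be a Pesin set which $z'$ visits with positive upper frequency. By \eqref{e:pesin}, there is $N'$ such that $f^kz\in\Lambda_{N'}$ whenever $k\ge0$ and $f^kz'\in\Lambda_N$, and also for all $k\le0$. Hence $z\in\PR$. Therefore $\mu^\psi_{\ul R}(\PR)>0$, which proves (2). \qed

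\section*{Special Notation}
\begin{tabular}{ll}
$\RWT$, $\PR$ & the sets $\RWT_\chi$ and $\RWT_\chi^{\PR}$ of \cite{BO22}\\
$H$, $X$, $P$ & the ergodic homoclinic class, its basin, and the local pressure\\
$m_l$, $m$ & the conformal leaf measures\\
$\Sig$, $\Tig$ & the coding, and the irreducible component which codes $H$\\
$V_{\ul R}$, $\mu_{\ul R}$ & the cell of a past, and its symbolic measure in the critical case\\
$\mu^\psi_{\ul R}$ & the leaf measure of \cite{BO22} defined by a harmonic function $\psi$
\end{tabular}

\end{document}
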